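# Monopolistic Data Dumping: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliaz and Spiegler (2025) show that a monopolist who sells database access to nowcasters and forecasters restricts access only to current data, and keeps more historical and less current data than a planner would. I give a short, self-contained proof. When users process the historical sample first, their valuations of the current sample are proportional, and the menu problem becomes the choice of a posted price. The planner's and the monopolist's objectives then belong to one two-parameter family, so a single comparison signs both distortions. Concavity of the objectives, uniqueness of the optima and interiority of the monopolist's database are not needed.

## 1 Introduction

A firm that sells access to data has to decide which observations are worth storing. When its customers want to learn different things, that decision is tied to the way it screens them. Which data will it withhold, and from whom? Will it store the wrong mix?

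Eliaz and Spiegler (2025, henceforth ES) answer these questions in a Gaussian model. Nowcasters estimate the present value of a variable, and forecasters estimate its long-run mean. The monopolist lets everyone use the historical sample, and gives forecasters either all of the current sample or none of it. Its database has more historical and fewer current observations than the efficient one.

ES derive valuations by inverting a covariance matrix, and establish strict concavity from two Hessians. They then treat the two optimal menus separately. For the discriminating menu, they compare the positions and crossings of four iso-marginal-value curves. For the pooling menu, they argue from symmetry and first-order conditions. A further calculation gives the effect of the type distribution on the database.

I replace these steps with two observations. First, if users read the historical sample before the current one, both types gain the same amount from the former, and their gains from the latter are proportional. This delivers the menu. Second, the monopolist's profit is social surplus minus either an information rent or a loss from exclusion. Both deductions rise with the current sample and fall with the historical one. Because the samples are substitutes, either deduction moves the optimum toward historical data. The same comparison gives the effect of the type distribution.

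Propositions 1–3 below are the three propositions in the "Main Results" section of ES, with the same numbering. The proof of Proposition 3 also covers second-best databases on the boundary, which the original proof sets aside. Proposition 4 is a supplement. It proves that the monopolist may store too much data in total, which ES show numerically. I do not treat their separate four-type model.

## 2 The Model

The model is that of ES, with $s$ standing for their $\sigma_\mu^2>0$. An observation from period $t\in\{0,1\}$ is $\mu+x_t+\varepsilon$. Here $\mu\sim N(0,s)$, the period shocks $x_0,x_1$ and the observation-specific errors $\varepsilon$ are standard normal, and all are independent. Period $0$ is the past and period $1$ is the present.

Sample sizes are non-negative real numbers. A user with access $q=(q_0,q_1)$ sees, for each $t$ with $q_t>0$, a sample mean that equals $\mu+x_t$ plus independent Gaussian noise of variance $1/q_t$.

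A fraction $\lambda\in(0,1)$ of users are *nowcasters* (type $S$), whose target is $\mu+x_1$. The rest are *forecasters* (type $L$), whose target is $\mu$. Users have quadratic loss, so type $k$'s valuation $V_k(q)$ is the amount by which access $q$ lowers the variance of his target.

Storing a database $n=(n_0,n_1)\in\mathbb R_+^2$ costs $c(n_0+n_1)$, where $c>0$. A *first-best* database $n^*$ maximizes

$$\lambda V_S(n)+(1-\lambda)V_L(n)-c(n_0+n_1).\tag{1}$$

The monopolist does not observe types. It picks $n$ and a plan $(q^k,p^k)$ for each type, with $0\le q^k\le n$ and $p^k\ge0$. It maximizes $\lambda p^S+(1-\lambda)p^L-c(n_0+n_1)$ subject to

$$V_k(q^k)-p^k\ge0\quad(IR_k),\qquad V_k(q^k)-p^k\ge V_k(q^j)-p^j\quad(IC_k)$$

for both types $k$, where $j$ is the other type. A database $n'$ that is part of a solution is *second-best*.

A database is *interior* if both of its components are positive. I write $\partial_t$ for the derivative with respect to the size of the period-$t$ sample.

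## 3 Preliminary Analysis: Reading the Samples in Order

The historical sample affects valuations through one number, the variance of $\mu$ that remains after it is read. Define

$$v(q_0)=\left(\frac1s+\frac{q_0}{1+q_0}\right)^{-1},\qquad g(q)=\frac{q_1}{1+(1+v)q_1}.$$

**Remark 1.** *The valuations are $V_S=H+A$ and $V_L=H+B$, where*

$$H=s-v,\qquad A=(1+v)^2g,\qquad B=v^2g.\tag{2}$$

The term $H$ is the common gain from historical data. The terms $A$ and $B$ are the two types' additional gains from current data. Let $\Delta=V_S-V_L=(1+2v)g$. The following signs can be read off the formulas.

**Remark 2.**

*(i) $V_S$ and $V_L$ are strictly increasing in both arguments.*

*(ii) $B$ and $\Delta$ vanish when $q_1=0$. When $q_1>0$, each has a strictly negative derivative in $q_0$ and a strictly positive derivative in $q_1$.*

*(iii) The samples are substitutes: $\partial_0\partial_1V_k\le0$ for both types.*

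Every choice of a database in this paper will be a maximization over $\mathbb R_+^2$ of a function in the family

$$F_{a,b}(n)=H(n_0)+a\Delta(n)+bB(n)-c(n_0+n_1),\qquad 0\le a\le b\le1.$$

These functions have maximizers, because they are continuous, valuations are bounded and $c>0$. The first-best objective (1) is $F_{\lambda,1}$.

**Remark 3.** *Let $F_{a,b}$ and $F_{\alpha,\beta}$ belong to the family, with $\alpha\le a$, $\beta\le b$ and $(\alpha,\beta)\ne(a,b)$. If $n$ is an interior maximizer of $F_{a,b}$, then every maximizer $m$ of $F_{\alpha,\beta}$ satisfies $m_0>n_0$ and $m_1<n_1$.*

Lowering either weight makes current data less attractive at the margin, and historical data more attractive. Since the samples are substitutes, the two adjustments reinforce each other. All proofs are in the Appendix.

## 4 Main Results

The ratio of forecasters' to nowcasters' gain from current data is

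$$\lambda^*(n_0)=\left(\frac{v(n_0)}{1+v(n_0)}\right)^2=\left(\frac{s}{1+s\frac{2n_0+1}{n_0+1}}\right)^2.$$

Denote $r=s/(1+s)$ and $\rho=r/(1+r)=s/(1+2s)$. As $n_0$ grows, $v$ falls from $s$ toward $r$. Hence $\rho^2<\lambda^*(n_0)\le r^2$.

**Proposition 1.** *Given a database $n$, a menu is optimal if and only if the following hold.*

*(i) $q_0^S=q_0^L=n_0$.*

*(ii) $q_1^S=n_1$. Forecasters get $q_1^L=n_1$ if $\lambda<\lambda^*(n_0)$, and $q_1^L=0$ if $\lambda>\lambda^*(n_0)$. If $\lambda=\lambda^*(n_0)$, any $q_1^L\in[0,n_1]$ will do.*

*(iii) $p^L=V_L(q^L)$ and $p^S=V_S(n)-V_S(q^L)+V_L(q^L)$.*

*The resulting profit is*

$$H+\max\{B,\lambda A\}-c(n_0+n_1)=\max\{F_{0,1}(n),\,F_{\lambda,\lambda}(n)\}.\tag{3}$$

In effect, the firm sells historical data to everyone for $H$ and posts a price for current data. It either charges $B$ and serves all users, or charges $A$ and serves only nowcasters. ES break the tie at the threshold in favor of the first option.

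By (3), a second-best database $n'$ maximizes $F_{0,1}$ if $\lambda\le\lambda^*(n_0')$, and maximizes $F_{\lambda,\lambda}$ if $\lambda\ge\lambda^*(n_0')$. The next result describes how it depends on the population of users.

**Proposition 2.** *Consider second-best solutions with $n'\ne(0,0)$.*

*(i) If $\lambda$ is close enough to $1$, then $n_1'>n_0'=0$ and $q^L\ne q^S$.*

*(ii) If $\lambda<\rho^2$, then $n_0'=n_1'$ and $q^L=q^S$.*

*(iii) Among solutions that are interior and have $q^L\ne q^S$, a higher $\lambda$ implies a strictly lower $n_0'$ and a strictly higher $n_1'$.*

I now turn to the comparison with the planner.

**Proposition 3.** *If a first-best database $n^*$ is interior, then every second-best database $n'$ satisfies $n_0'>n_0^*$ and $n_1'<n_1^*$.*

The planner's weights are $(\lambda,1)$. A pooling monopolist leaves the rent $\lambda\Delta$ to nowcasters, which lowers the first weight to $0$. A discriminating monopolist forgoes the forecasters' gain $(1-\lambda)B$, which lowers the second weight to $\lambda$. Remark 3 covers both changes.

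*Comment on homogeneous populations.* At $\lambda\in\{0,1\}$ the menu in Proposition 1 remains optimal, by the same proof, but the absent type's plan is not pinned down. At $\lambda=0$ the planner and the monopolist have the same objective, so Proposition 3 requires $\lambda>0$. At $\lambda=1$ both maximize $F_{1,1}$. The proof of Proposition 2(i) then gives $n_0^*=0$, so Proposition 3 is vacuous.

## 5 The Total Size of the Database

The two distortions pull total storage in opposite directions. When storage is cheap, their sizes can be compared explicitly. None of the preceding results relies on this section.

**Proposition 4.** *Fix $s$ and $\lambda\in(\rho^2,1)$. As $c\to0$,*

$$\sqrt c\,n^*\to\left(\rho\sqrt{1-\lambda},\ \sqrt{\lambda+(1-\lambda)\rho^2}\right),\qquad \sqrt c\,n'\to\left(r\sqrt{1-\lambda},\ \sqrt\lambda\right).$$

*For all small enough $c$, the monopolist stores more data in total than the planner if $\lambda>1/(1+4(1+s)^2)$, and less if this inequality is reversed.*

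Cheap storage therefore leads to too much data whenever $\frac14\le\lambda<1$, for every $s$. It leads to too little data when, for example, $s=\frac14$ and $\lambda=\frac1{10}$.

## 6 Related Literature

The model and Propositions 1–3 are due to ES, and theirs is the only earlier proof I know. They also observed that the ratio of the types' marginal valuations of current data does not depend on the amount of current data. Formula (2) expresses this fact in levels, by textbook sequential updating. My proofs of Proposition 2(i)–(ii) follow the ideas in theirs.

Bounding revenue by the low type's participation constraint and the high type's incentive constraint is the standard relaxation in screening (Mussa and Rosen (1978), Maskin and Riley (1984)), and ES use it too. That proportional valuations lead to a posted price is familiar from Stokey (1979) and Riley and Zeckhauser (1983). Haghpanah and Siegel (2025) characterize optimal menus for two types with general quasilinear preferences.

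The exchange of coordinates in the proof of Remark 3 is the lattice argument of Topkis (1978); see also Milgrom and Shannon (1994). It is applied with the order of one variable reversed, as in Vives (1990). Obtaining strict inequalities from first-order conditions follows Edlin and Shannon (1998). Amir and Rietzke (2025) develop more general tools for comparing two problems, such as a monopolist's and a planner's. I prove the case I need directly, so no result from these papers is assumed.

What this paper adds is the decomposition (2) and the family $F_{a,b}$. They reduce both cases of Proposition 3, as well as Proposition 2(iii), to one elementary comparison.

## 7 Conclusion

The monopolist's bias toward historical data rests on two facts. The samples are substitutes, and the surplus that the monopolist fails to collect grows with current data and shrinks with historical data. The Gaussian assumption serves to establish these facts and the proportionality behind the menu. A natural next question is which other statistical environments share these properties.

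## Appendix: Proofs

### Remark 1

The historical mean equals $\mu$ plus independent noise of precision $q_0/(1+q_0)$, and it is independent of $x_1$ and of the current sampling error. After it is observed, the two targets have variances $v$ and $1+v$. Each variance has fallen by $s-v=H$.

If $q_1=0$, we are done. Otherwise, conditional on the historical mean, the current mean has variance $1+v+1/q_1=1/g$. Its conditional covariance is $v$ with $\mu$, and $1+v$ with $\mu+x_1$. Observing a jointly Gaussian signal lowers a target's variance by their squared covariance divided by the signal's variance. The further gains are therefore $v^2g$ and $(1+v)^2g$. ∎

### Remark 2

Note that $v'(q_0)=-v^2/(1+q_0)^2<0$.

(i) Formula (2) can be rewritten as

$$V_L=s-\left(\frac1v+\frac{q_1}{1+q_1}\right)^{-1},\qquad V_S=1+s-\left(\frac1{1+v}+q_1\right)^{-1}.\tag{4}$$

Both expressions strictly decrease in $v$ and strictly increase in $q_1$.

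(ii) Both functions are positive multiples of $g$, with coefficients that do not involve $q_1$. The factor $g$ vanishes at $q_1=0$, and $\partial_1g=(1+(1+v)q_1)^{-2}>0$. For $q_1>0$,

$$B=v\left(1-\frac{1+1/q_1}{1+v+1/q_1}\right),\qquad \Delta=2-\frac{1+2/q_1}{1+v+1/q_1},$$

and both have a strictly positive derivative in $v$.

(iii) The marginal values

$$\partial_1V_L=\left(\frac{1+q_1}{v}+q_1\right)^{-2},\qquad \partial_1V_S=\left(\frac1{1+v}+q_1\right)^{-2}$$

increase in $v$, and hence decrease in $q_0$. ∎

### Remark 3

Write $F=F_{a,b}$, $G=F_{\alpha,\beta}$ and

$$K=F-G=(a-\alpha)\Delta+(b-\beta)B.$$

By Remark 2(ii), $K$ is weakly decreasing in its first argument and weakly increasing in its second, and $\partial_0K(n)<0<\partial_1K(n)$. The gradient of $F$ vanishes at $n$, so

$$\partial_0G(n)>0>\partial_1G(n).\tag{5}$$

Also, $G=\alpha V_S+(\beta-\alpha)V_L+(1-\beta)H-c(n_0+n_1)$. Thus $\partial_0\partial_1G\le0$, by Remark 2(iii).

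Exchange coordinates between $m$ and $n$ to form

$$m^+=(\max\{m_0,n_0\},\min\{m_1,n_1\}),\qquad m^-=(\min\{m_0,n_0\},\max\{m_1,n_1\}).$$

Then

$$G(m^+)-G(m)\ \ge\ G(n)-G(m^-)\ \ge\ 0.$$

The first inequality is an equality if $\{m^+,m^-\}=\{m,n\}$. Otherwise, $m$ and $n$ are the lowest and highest corners of a rectangle whose other corners are $m^+$ and $m^-$, and the inequality follows by integrating $\partial_0\partial_1G\le0$ over it. The second inequality holds because $F(n)\ge F(m^-)$ and $K(n)\le K(m^-)$. Therefore $m^+$ also maximizes $G$.

If $m_0\le n_0$, then $m_0^+=n_0$ and $m_1^+\le n_1$. By (5), $\partial_0G(m^+)\ge\partial_0G(n)>0$, so adding historical data improves on $m^+$.

If $m_1\ge n_1$, then $m_1^+=n_1>0$ and $m_0^+\ge n_0$. By (5), $\partial_1G(m^+)\le\partial_1G(n)<0$, so removing current data improves on $m^+$.

Either case contradicts the optimality of $m^+$. ∎

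### Proposition 1

By $IR_L$ and $IC_S$, the revenue from any feasible menu satisfies

$$p^L+\lambda(p^S-p^L)\ \le\ \lambda V_S(q^S)+(1-\lambda)V_L(q^L)-\lambda\Delta(q^L),$$

with equality exactly when both constraints bind. By Remark 2(i)–(ii), the bound is strictly increasing in $q_0^S$, $q_1^S$ and $q_0^L$. With these at their maximal values, (2) turns the bound into

$$H(n_0)+\lambda A(n)+\left[v^2-\lambda(1+v)^2\right]g(n_0,q_1^L),\qquad v=v(n_0).$$

The bracket has the sign of $\lambda^*(n_0)-\lambda$, and $g$ is strictly increasing in $q_1^L$. So the bound is maximized exactly by the allocations in (i)–(ii), and its maximum is $H+\max\{B,\lambda A\}$.

For these allocations, $IR_L$ and $IC_S$ bind exactly at the fees in (iii), which are non-negative. The other two constraints also hold. A nowcaster's payoff is $\Delta(q^L)\ge0$. A forecaster gets $0$ from his own plan, and $\Delta(n_0,q_1^L)-\Delta(n_0,n_1)\le0$ from the other. Hence the maximum of the bound is attained. ∎

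### Proposition 2

(i) Suppose that $\lambda>r^2$ and $(1-\lambda)s^2<(1-r^2)c$, as is the case for $\lambda$ near $1$. Then $n'$ maximizes $F_{\lambda,\lambda}=\lambda V_S+(1-\lambda)H-c(n_0+n_1)$, so $\lambda\,\partial_1V_S(n')\le c$. We have $H'=v^2/(1+n_0)^2\le v^2\le s^2$. By (4),

$$\partial_0V_S=\frac{H'}{(1+v)^2}\,\partial_1V_S\le r^2\,\partial_1V_S.$$

It follows that $\partial_0F_{\lambda,\lambda}(n')\le r^2c+(1-\lambda)s^2-c<0$, and so $n_0'=0$. Since $n'\ne(0,0)$, we get $q_1^S=n_1'>0=q_1^L$.

(ii) Here $\lambda<\lambda^*(n_0')$, so $q^L=q^S$ and $n'$ maximizes $F_{0,1}=V_L-c(n_0+n_1)$. By (4), $V_L$ is a strictly increasing function of $\frac{n_0}{1+n_0}+\frac{n_1}{1+n_1}$. For a given total $n_0+n_1$, this sum is uniquely maximized at $n_0=n_1$.

(iii) If $q^L\ne q^S$, then $\lambda\ge\lambda^*(n_0')$ and $n'$ maximizes $F_{\lambda,\lambda}$. Given two such values $\lambda<\tilde\lambda$, apply Remark 3 with $(a,b)=(\tilde\lambda,\tilde\lambda)$ and $(\alpha,\beta)=(\lambda,\lambda)$. ∎

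### Proposition 3

The database $n^*$ is an interior maximizer of $F_{\lambda,1}$. By (3), $n'$ maximizes $F_{0,1}$ or $F_{\lambda,\lambda}$. Since $0<\lambda<1$, both $(0,1)$ and $(\lambda,\lambda)$ lie weakly below $(\lambda,1)$ and differ from it. Apply Remark 3. ∎

### Proposition 4

Write $d=1+(1+v)n_1$. By (4), any first-best database satisfies the first-order conditions

$$\frac{v^2}{(1+n_0)^2}\cdot\frac{\lambda+(1-\lambda)(1+n_1)^2}{d^2}\le c,\qquad \frac{\lambda(1+v)^2+(1-\lambda)v^2}{d^2}\le c.$$

Since $v>r$ and $d\le(1+s)(1+n_1)$, these force $n_0^*,n_1^*\to\infty$ as $c\to0$. Both conditions then hold with equality, $v\to r$ and $d/n_1\to1+r$. Multiplying them by $n_0^2$ and $n_1^2$, respectively, gives the first limit.

By Proposition 3, $n_0'\to\infty$ as well, so $\lambda^*(n_0')\to\rho^2<\lambda$. For small $c$, therefore, $n'$ maximizes $F_{\lambda,\lambda}$ and satisfies

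$$\frac{v^2}{(1+n_0)^2}\left(\frac{\lambda}{d^2}+1-\lambda\right)=c,\qquad \frac{\lambda(1+v)^2}{d^2}\le c.$$

The second condition forces $n_1'\to\infty$, and thus holds with equality for small $c$. The same multiplication gives the second limit.

Finally, let $\tau=\sqrt{\lambda/(1-\lambda)}$, and note that $r-\rho=r\rho$. The difference between the monopolist's and the planner's total storage, multiplied by $\sqrt{c/(1-\lambda)}$, converges to $\tau+r\rho-\sqrt{\tau^2+\rho^2}$. This has the sign of

$$(\tau+r\rho)^2-\tau^2-\rho^2=r\rho\left(2\tau-\frac1{1+s}\right),$$

which is the sign of $\lambda-1/(1+4(1+s)^2)$. ∎
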